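\documentclass[11pt]{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[table]{xcolor}
\usepackage{xspace}
\usepackage[ruled]{algorithm2e}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\textup{\textsf{OPT}}\xspace}
\newcommand{\ALG}{\textup{\textsf{ALG}}\xspace}
\newcommand{\NSJF}{\textup{\textsf{NSJF}}\xspace}
\newcommand{\SmallOnly}{\textsf{Small-Only}\xspace}
\newcommand{\Mixed}{\textsf{Mixed}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\new}{\cellcolor{blue!8}}

\newtcolorbox{openq}[1]{enhanced,frame hidden,borderline west={2pt}{0pt}{black!70},
colback=black!4,coltitle=black,fonttitle=\bfseries,title={#1},arc=0mm}

\title{Online Flow Time Minimization:\\
Optimal Ratios with and without the Number of Jobs}
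\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online scheduling of $n$ jobs on $m$ identical machines to minimize total flow time, either non-preemptively or with kill-and-restart. Geng, Sun, Yang and Zhang (2025) left logarithmic gaps for this problem when $n$ is known and polynomial gaps when it is not. We close all of these gaps up to constant factors.

With kill-and-restart, we give a deterministic $O(\sqrt{n/m})$-competitive algorithm for $m\ge2$ that is not told $n$. The previous bound was $O(n^{\alpha}/\sqrt m)$ with $\alpha\approx0.618$. On one machine, again without knowing $n$, we obtain $O(n/\log n)$ deterministically and $O(\sqrt n)$ with randomization. All three ratios match lower bounds that hold for known $n$.

Without restarts, we give a deterministic algorithm with the optimal ratio $O(n/m^2+\sqrt{n/m})$ for known $n$. For unknown $n$ we determine the whole trade-off between short and long inputs. An algorithm whose ratio is $\lambda$ on at most $m$ jobs has ratio $\Omega(\lambda+n/(m\lambda))$ on at most $n$ jobs. Randomized algorithms attain this bound for every $\lambda\ge1$, and deterministic algorithms attain it with an unavoidable extra term $n/m^2$.
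\end{abstract}

\section{Introduction}

The flow time of a job is the time from its release to its completion, and total flow time is a standard measure of how responsive a system is. Preemption makes this objective manageable online: Shortest Remaining Processing Time is optimal on one machine~\cite{Sch68} and has a logarithmic competitive ratio on several~\cite{LR07}. Without preemption, a long job started just before a burst of short ones delays the entire burst. This forces a deterministic ratio of $\Omega(n)$ on one machine~\cite{KTW99,CKZ01}, as bad as that of the greedy algorithm, which is $O(n/m)$-competitive on $m$ machines.

Geng, Sun, Yang and Zhang~\cite{GSYZ25} showed how to do much better with randomization, with several machines, or with the ability to kill a running job and later restart it from the beginning. When $n$ is given in advance, they proved that $\Theta(\sqrt{n/m})$ is the optimal ratio for randomized algorithms, and also for deterministic kill-and-restart algorithms on $m\ge2$ machines. Their bounds, which to our knowledge are the best available, leave three questions.

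\paragraph{Deterministic Algorithms.}
For known $n$, the deterministic non-preemptive ratio lies between $\Omega(n/m^2+\sqrt{n/m})$ and $O(n/m^2+\sqrt{n/m}\log m)$. With restarts on one machine, it lies between $\Omega(n/\log n)$ and the greedy bound $O(n)$.

\begin{openq}{Open Question 1: The Logarithmic Gaps}
What are the optimal deterministic ratios? In particular, do restarts help a deterministic algorithm on one machine by more than a constant factor?
\end{openq}

\paragraph{Kill-and-Restart with Unknown $n$.}
An online scheduler rarely knows how many jobs will come. Without this information, the upper bound of~\cite{GSYZ25} for $m\ge2$ rises to $O(n^\alpha/\sqrt m)$, where $\alpha=(\sqrt5-1)/2$. For $m=1$ no sublinear ratio was known, even with randomization.

\begin{openq}{Open Question 2: Restarts without Knowing $n$}
Can a kill-and-restart algorithm that is not told $n$ be as good as one that is?
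\end{openq}

\paragraph{Non-Preemptive Scheduling with Unknown $n$.}
Here the ratio must grow linearly in $n$ when $m$ is fixed, even with randomization~\cite{ES06,GSYZ25}. The dependence on $m$ was open: the lower bound stated in~\cite{GSYZ25} is of order $n/m^2+\sqrt{n/m}$, while greedy gives $O(n/m)$.

\begin{openq}{Open Question 3: No Restarts and Unknown $n$}
Which ratios, as functions of $n$ and $m$, can a non-preemptive algorithm achieve without knowing $n$?
\end{openq}

We answer all three questions up to absolute constant factors, for all $n\ge m\ge1$. Our upper bounds hold against the optimal preemptive schedule with migration. The lower bounds hold against the optimal non-preemptive schedule.

\subsection{Our Results with Known \texorpdfstring{$n$}{n}}

Table~\ref{tab:known} shows the answer to Open Question~1. In both cases the known lower bound is the true ratio.

\subsubsection*{Non-Preemptive Algorithms: Removing the Logarithm}
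We give a deterministic algorithm with ratio at most $2+2\sqrt{n/m}+n/m^2$ (Theorem~\ref{thm:det}). It has a single rule: start the shortest waiting job whenever a machine is idle and the queue holds at least $\sqrt{n/m}$ jobs per busy machine.

\subsubsection*{Kill-and-Restart: Beating Greedy on One Machine}
We give a deterministic $O(n/\log n)$-competitive algorithm for one machine (Theorem~\ref{thm:single}). Restarts therefore improve the deterministic single-machine ratio by a factor of exactly $\Theta(\log n)$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{Competitive ratios for known $n$. Shaded entries are new. The other entries, and the matching lower bounds, are from~\cite{ES03,ES06,GSYZ25}.}
\label{tab:known}
\begin{tabular}{l|c|c}
\hline
\textbf{Setting} & \textbf{Previous upper bound} & \textbf{Optimal ratio}\\
\hline
Non-preemptive, deterministic & $O(n/m^2+\sqrt{n/m}\log m)$ & \new $\Theta(n/m^2+\sqrt{n/m})$\\
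Restart, deterministic, $m=1$ & $O(n)$ & \new $\Theta(n/\log n)$\\
Restart, deterministic, $m\ge2$ & $O(\sqrt{n/m})$ & $\Theta(\sqrt{n/m})$\\
Either model, randomized & $O(\sqrt{n/m})$ & $\Theta(\sqrt{n/m})$\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{Competitive ratios for unknown $n$. The last two rows are optimal trade-off curves, one for each $\lambda\ge1$, in the sense of Corollary~\ref{cor:frontier}.}
\label{tab:unknown}
\begin{tabular}{l|c|c}
\hline
\textbf{Setting} & \textbf{Previous upper bound} & \textbf{Optimal ratio}\\
\hline
Restart, $m\ge2$ (det.\ or rand.) & $O(n^{\alpha}/\sqrt m)$ & \new $\Theta(\sqrt{n/m})$\\
Restart, randomized, $m=1$ & $O(n)$ & \new $\Theta(\sqrt n)$\\
Restart, deterministic, $m=1$ & $O(n)$ & \new $\Theta(n/\log n)$\\
Non-preemptive, deterministic & $O(n/m)$ & \new $\Theta(\lambda+n/(m\lambda)+n/m^2)$\\
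Non-preemptive, randomized & $O(n/m)$ & \new $\Theta(\lambda+n/(m\lambda))$\\
\hline
\end{tabular}
\end{table}

\subsection{Our Results without Prior Knowledge of \texorpdfstring{$n$}{n}}

Table~\ref{tab:unknown} shows the answers to Open Questions~2 and~3.

\paragraph{With restarts, knowing $n$ is worth only a constant factor.}
Without knowing $n$, we achieve $O(\sqrt{n/m})$ deterministically for every $m\ge2$ (Theorem~\ref{thm:restart}) and $O(\sqrt n)$ with randomization for $m=1$ (Theorem~\ref{thm:restart-rand}). The $O(n/\log n)$-competitive algorithm does not use $n$ either.

\paragraph{Without restarts, there is a trade-off.}
Let $\Gamma(n)$ be the ratio of a non-preemptive algorithm, possibly randomized, on inputs with at most $n$ jobs. We prove that $\Gamma(m)\,\Gamma(n)=\Omega(n/m)$ (Theorem~\ref{thm:lb}). So greedy is optimal among guarantees that depend only on $n/m$, and no algorithm achieves $O(n/m^2+\sqrt{n/m})$ for all $n$ at once. Conversely, an algorithm that accepts ratio $O(\lambda)$ on short inputs can gain a factor $\lambda$ on long ones (Theorems~\ref{thm:det} and~\ref{thm:rand}). Deterministically, this gain stops at $\lambda=m$.

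\subsection{Our Techniques}

Geng et al.\ classify jobs online by rank and analyze Non-Preemptive Shortest Job First (\NSJF) on the small ones. They compare it with a time-shifted optimum, first in volume and then in the number of jobs. We keep this comparison but apply it locally, to bound the queue length at a single time (Lemma~\ref{lem:backlog}). The error is additive in the \emph{number} of jobs left over from earlier times and in the \emph{number} of kills.

This form suits unknown $n$. A long queue certifies that its shortest job is small, so the analysis can choose its size threshold from the final value of $n$, which the algorithm never sees. Proxy jobs and the history of a job's classification play no role. The algorithms then need the following ideas.

\begin{itemize}
\item[\textbf{(1)}] \textbf{Summing by rank.} Our deterministic non-preemptive rule is a simplified form of the queue-dependent cap on large jobs in~\cite{GSYZ25}. There the blocking jobs are bounded one at a time, which gives a harmonic sum. We charge them to disjoint groups of larger jobs.
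\item[\textbf{(2)}] \textbf{Input-determined restarts.} We kill every running job when the number of releases passes $m,4m,9m,\dots$. Killing after about $\sqrt{nm}$ arrivals, reserving machines for small jobs, and separating useful from wasted busy time all come from~\cite{GSYZ25}. Our kills are unconditional, so a poor decision made while few jobs had arrived blocks only few jobs.
\item[\textbf{(3)}] \textbf{Memoryless delays.} Geng et al.\ make a large job wait for a random amount of idle time. We use Poisson clocks for this purpose, since they need no adjustment after a kill.
\item[\textbf{(4)}] \textbf{Killing when it is cheap.} On one machine, we kill a run when the cost accumulated during it is small relative to the number of arrivals. As long as this test fails, the queue grows at most exponentially, at a controlled rate. This is the algorithmic counterpart of the harmonic lower-bound construction of~\cite{GSYZ25}.
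\end{itemize}

\subsection{Paper Organization}

Section~\ref{sec:pre} fixes the model and Section~\ref{sec:local} proves the queue bound used by all our algorithms. Sections~\ref{sec:det} and~\ref{sec:rand} treat non-preemptive algorithms. Sections~\ref{sec:restart} and~\ref{sec:single} treat kill-and-restart. Section~\ref{sec:lower} states the known lower bounds and proves the new one.

\subsection{Related Works}

\paragraph{Non-Preemptive Scheduling.}
Offline, Kellerer, Tautenhahn and Woeginger~\cite{KTW99} gave an $O(\sqrt n)$-approximation for one machine and proved hardness within $n^{1/2-\varepsilon}$. For parallel machines, Leonardi and Raz~\cite{LR07} gave an $O(\sqrt{n/m}\log(n/m))$-approximation and hardness within $n^{1/3-\varepsilon}$. The logarithm was removed in~\cite{GSYZ25}. We do not address the remaining offline gap.

\paragraph{Models with Algorithmic Relaxations.}
Extra machines~\cite{PSTW02,ES06} and the rejection of jobs~\cite{LMTST18} allow much smaller ratios. Counting the arrivals during a run to decide when to abandon it is also used in the rejection model~\cite{LMTST18}. Our algorithms complete every job and use no extra resources.

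\paragraph{The Kill-and-Restart Model.}
Restarts have been studied for makespan~\cite{SWW95} and for total completion time~\cite{SP05}. For total flow time, Epstein and van Stee~\cite{ES03} proved an $\Omega(\sqrt n)$ lower bound on one machine, and the first nontrivial upper bounds are those of~\cite{GSYZ25}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Problem Formulation}

There are $m$ identical machines and $n$ jobs. Job $j$ has a release time $r_j\ge0$ and a size $p_j>0$, both revealed at time $r_j$. We write $n(t)$ and $P(t)$ for the number and the total size of the jobs released by time $t$, and $P=\sum_jp_j$. Asymptotic statements assume $n\ge m$ and hide only absolute constants.

\subsection{Scheduling Models}

A \emph{run} is an uninterrupted execution of a job on one machine during a half-open interval $[s,e)$. Its \emph{size} is the size of its job. A run is \emph{successful} if it completes the job.
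\begin{itemize}
\item \textbf{Non-Preemptive:} every run is successful.
\item \textbf{Kill-and-Restart:} a run may be killed, in which case its work is lost and its job waits again. We call a run \emph{doomed} if it is eventually killed.
\end{itemize}
A job is \emph{waiting} if it is released, unfinished and not running. Events at the same instant are handled in the order completions, releases, kills, starts. Let $q(t)$ be the number of waiting jobs and $b(t)$ the number of busy machines after all events at time $t$. Both are right-continuous step functions that vanish for $t<0$, and $q(t^-)$ denotes a left limit. Ties in size are broken arbitrarily.

\subsection{Objective and Performance Metric}

If $C_j$ is the completion time of job $j$, the cost of the algorithm is
\[
\ALG=\sum_j(C_j-r_j)=\int_0^\infty\bigl(q(t)+b(t)\bigr)\,dt .
\]
In upper bounds, \OPT is the optimal offline cost with preemption and migration. In lower bounds it is the optimal offline non-preemptive cost. In both cases $P\le\OPT$. The ratio $\Gamma(n)$ of an algorithm is the supremum of $\E[\ALG]/\OPT$ over inputs with at most $n$ jobs. The adversary is oblivious.

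\paragraph{Poisson Clocks.}
Our randomized algorithms use independent Poisson clocks. Almost surely, no ring coincides with a release, a completion or another ring. We use the following standard fact. Let $T$ be a random set of times such that, for the given input, whether $t\in T$ is determined by the rings strictly before $t$. Then the expected number of rings in $T$ equals the expected integral of the rate over $T$. In particular, if the total rate of some clocks is at least $\rho$ on $T$ and they ring at most once in $T$, then $\E|T|\le1/\rho$, where $|T|$ is the length of $T$.

\section{A Local Analysis of Non-Preemptive Shortest Job First}
\label{sec:local}

Fix an optimal preemptive schedule, with completion times $C_j^*$. For $\Delta\ge0$, let
\[
G_\Delta(t)=\bigl|\{j: r_j\le t<C_j^*+\Delta\}\bigr|
\]
be the number of jobs that would be present at time $t$ if every completion were postponed by $\Delta$. Then
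\begin{equation}\label{eq:G}
\int_0^\infty G_\Delta(t)\,dt=\OPT+n\Delta .
\end{equation}
The next lemma adapts the volume matching and completion matching arguments of~\cite{GSYZ25}. It applies to any schedule with finitely many runs, even one that leaves some jobs unfinished.

\begin{lemma}[Backlog]\label{lem:backlog}
Suppose that $a\le t$ and $\Delta\ge0$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] All machines are busy throughout $[a,t]$.
\item[(ii)] A job started at a time $u\in[a,t]$ is no larger than any job waiting at $u$.
\item[(iii)] For every $u\in[a,t]$, the runs in progress at $u$ together use at most $m\Delta$ units of machine time in $[u,t]$.
\end{enumerate}
If $\kappa$ runs are killed during $[a,t]$, then $q(t)\le q(a^-)+\kappa+G_\Delta(t)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of jobs with $r_j\ge a$ and $C_j^*\le t-\Delta$, and let $Y$ be the set of runs started during $[a,t]$. A job released during $[a,t]$ either lies in $X$ or is counted by $G_\Delta(t)$. Each release or kill adds one job to the queue and each start removes one, so
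\[
q(t)\le q(a^-)+\kappa+G_\Delta(t)+|X|-|Y| .
\]
It remains to show that $|Y|\ge|X|$. For $x>0$, let $V_X(x)$ and $V_Y(x)$ be the total size of the members of $X$ and $Y$, respectively, that have size at most $x$. Since $\int_p^\infty p\,x^{-2}\,dx=1$, we have $|X|=\int_0^\infty V_X(x)x^{-2}\,dx$, and likewise for $Y$. So it suffices to prove $V_Y(x)\ge V_X(x)$ for every $x$.

Let $u$ be the last time in $[a,t]$ at which a job larger than $x$ is started, or $u=a$ if there is none. We split the jobs of $X$ of size at most $x$ into two groups.

Consider those released before $u$. If there are any, then $u>a$, so a job larger than $x$ is started at $u$. By (ii) none of them is waiting at $u$. Each therefore has its own run in $Y$, started during $[a,u]$.

The others are processed by the optimum entirely within $[u,t-\Delta]$, so their total size is at most $\max\{0,m(t-u-\Delta)\}$. By (i) and (iii), the runs started during $(u,t]$ use at least this much machine time. Each of these runs has size at most $x$ and lasts no longer than its size. Adding the two groups gives $V_Y(x)\ge V_X(x)$.
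\end{proof}

We will often combine the lemma with a simple observation: a job that is smallest in a set of at least $\ell$ jobs has size at most $P/\ell$.

\section{Deterministic Non-Preemptive Algorithm}
\label{sec:det}

Algorithm~\ref{alg:det} has a real parameter $\lambda\ge1$. It keeps a machine idle unless the queue is long relative to the number of busy machines. Some machine is busy whenever a job waits, so all jobs are completed.

\begin{algorithm}[ht]
\caption{Throttled \NSJF with parameter $\lambda$}\label{alg:det}
At every release or completion, with $q$ and $b$ denoting the current counts:\\
\While{$b<m$ and $q\ge\max\{1,\lambda b\}$}{
start the shortest waiting job on an idle machine\;
}
\end{algorithm}

\begin{lemma}[Blocking Volume]\label{lem:volume}
At any time, the running jobs other than the one that was started first have total size at most $P/\lambda$.
\end{lemma}

\begin{proof}
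For $0<y\le n$, let $\pi(y)$ be the size of the $\lceil y\rceil$-th largest job of the input. This function is non-increasing and has integral $P$. Let $j_0,j_1,\dots,j_h$ be the running jobs in the order in which they were started. When $j_i$ was selected, $j_0,\dots,j_{i-1}$ were running, so $j_i$ was the shortest of at least $\lambda i$ waiting jobs. Hence, for $i\ge1$,
\[
p_{j_i}\le\pi(\lambda i)\le\frac1\lambda\int_{\lambda(i-1)}^{\lambda i}\pi(y)\,dy .
\]
The intervals of integration have disjoint interiors, so summing over $i$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:det}
For every $\lambda\ge1$ and every input, Algorithm~\ref{alg:det} satisfies
\[
\ALG\le\OPT+\Bigl(1+\lambda+\frac{n}{m\lambda}+\frac{n}{m^2}\Bigr)P .
\]
In particular, if $n$ is known, the choice $\lambda=\sqrt{n/m}$ gives ratio at most $2+2\sqrt{n/m}+n/m^2$.
\end{theorem}

\begin{proof}
Put $\Delta=P/(m\lambda)+P/m^2$. We claim that at every time $t$,
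\begin{equation}\label{eq:det}
q(t)\le\lambda b(t)+G_\Delta(t).
\end{equation}
If $b(t)<m$, the stopping condition of the loop gives $q(t)\le\lambda b(t)$.

Otherwise, let $a$ be minimal such that all machines are busy throughout $[a,t]$. Then $t-a\le P/m$. Some machine is idle just before $a$, so $q(a^-)\le\lambda m$. Conditions (i) and (ii) of Lemma~\ref{lem:backlog} hold. For (iii), fix $u\in[a,t]$. Among the runs in progress at $u$, the one started first uses at most $t-u\le P/m$ time in $[u,t]$. The others use at most $P/\lambda$ by Lemma~\ref{lem:volume}. The total is at most $m\Delta$. There are no kills, so Lemma~\ref{lem:backlog} gives \eqref{eq:det}.

The theorem follows by integrating \eqref{eq:det} and using \eqref{eq:G} and $\int b(t)\,dt=P$.
\end{proof}

\section{Randomized Non-Preemptive Algorithm}
\label{sec:rand}

The term $n/m^2$ in Theorem~\ref{thm:det} is caused by the one job that is started without a long queue behind it. Randomization removes this term for every $\lambda$. As in~\cite{GSYZ25}, we insert jobs at random into the idle time of a shortest-first schedule. Our underlying schedule is independent of the random choices.

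Fix $\lambda\ge1$ and put $\ell=\lambda m$. The algorithm simulates a \emph{guide} schedule on $m$ machines. Whenever a guide machine is idle and at least $\ell$ jobs wait in the guide, the guide starts the shortest of them and runs it to completion. The guide ignores the real schedule, and it may leave some jobs unstarted forever.

A released job is \emph{pooled} if neither the guide nor the real schedule has started it. Machine $i$ is \emph{free} if it is idle in both schedules. Each real machine has a first-in-first-out list.

\begin{algorithm}[ht]
\caption{Guided \NSJF with parameter $\lambda$}\label{alg:rand}
When job $v$ is released, create for each machine $i$ a clock $(v,i)$ of rate $1/(\ell p_v)$\;
When the guide starts a pooled job on machine $i$, append the job to list $i$\;
Whenever real machine $i$ is idle and list $i$ is nonempty, remove its first job and start it on $i$\;
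When clock $(v,i)$ rings while $v$ is pooled and $i$ is free, start $v$ on real machine $i$\;
\end{algorithm}

The flow time of a job consists of its time in the pool, its time in a list, and its size.

\begin{lemma}[Pool Time]\label{lem:pool}
The expected total time that jobs spend in the pool is at most $\OPT+6\lambda P+nP/\ell$.
\end{lemma}

\begin{proof}
Let $q_0(t)$ be the length of the guide's queue and put $\Delta=P/\ell$. Every job started by the guide has size at most $\Delta$. If a guide machine is idle at $t$, then $q_0(t)<\ell$. Otherwise we apply Lemma~\ref{lem:backlog} to the guide, on the maximal interval $[a,t]$ in which all its machines are busy. There $q_0(a^-)<\ell$. In both cases the number of pooled jobs is at most $q_0(t)\le\ell+G_\Delta(t)$.

Call a time \emph{crowded} if fewer than $m/2$ machines are free. Each of the two schedules uses at most $P$ machine time, so the crowded times have total length at most $4P/m$. By \eqref{eq:G}, they contribute at most $4\lambda P+\OPT+nP/\ell$ to the pool time.

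At any other time, the clocks that can start a given pooled job $v$ have total rate at least $(m/2)/(\ell p_v)=1/(2\lambda p_v)$. The first such ring removes $v$ from the pool. So the expected uncrowded time that $v$ spends in the pool is at most $2\lambda p_v$. Summing over $v$ completes the proof.
\end{proof}

\begin{lemma}[List Time]\label{lem:list}
The expected time that any job $j$ spends in a list is at most $P/\ell$.
\end{lemma}

\begin{proof}
We may assume that the guide starts $j$, say on machine $i$ at time $\sigma$. For $s\le\sigma$, let $I(s)$ be the idle time of guide machine $i$ during $[s,\sigma)$. For each job $v$, define
\[
Z_v=\{s<\sigma:\text{guide machine $i$ is idle at $s$ and } I(s)<p_v\}.
\]
This set depends only on the input and has length at most $p_v$. Thus clock $(v,i)$ rings in $Z_v$ with probability at most $1/\ell$.

Suppose that $j$ enters list $i$ and is started at a time $s_j>\sigma$. Let $s\le\sigma$ be minimal such that real machine $i$ is busy throughout $[s,s_j)$. Just before $s$ the machine is idle, so its list is empty. Only the first job run during $[s,s_j)$ can have been started by a clock. The jobs taken from the list during this interval entered it at or after $s$ and ahead of $j$. Guide machine $i$ therefore processed them entirely within $[s,\sigma)$, and their total size is at most $\sigma-s-I(s)$.

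Since $s_j>\sigma$, some job $v$ must have been started by a clock at $s$, and
\[
0<s_j-\sigma\le p_v-I(s).
\]
Hence $s\in Z_v$ and $s_j-\sigma\le p_v$. The list time of $j$ is thus at most the total size of the jobs $v$ whose clock $(v,i)$ rings in $Z_v$. This total has expectation at most $P/\ell$.
\end{proof}

\begin{theorem}\label{thm:rand}
For every $\lambda\ge1$ and every input, Algorithm~\ref{alg:rand} satisfies
\[
\E[\ALG]\le\OPT+\Bigl(1+6\lambda+\frac{2n}{m\lambda}\Bigr)P .
\]
\end{theorem}

\begin{proof}
Add the bound of Lemma~\ref{lem:pool}, the bound of Lemma~\ref{lem:list} for each of the $n$ jobs, and the total size $P$.
\end{proof}

\section{Algorithms with Kill-and-Restart without the Knowledge of \texorpdfstring{$n$}{n}}
\label{sec:restart}

The two algorithms of this section share a common framework. They differ only in how they start large jobs.

\subsection{The Epoch Framework}

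From the first release onward, define
\[
k(t)=\bigl\lceil\sqrt{n(t)/m}\,\bigr\rceil .
\]
An \emph{epoch} is a maximal interval on which $k(t)$ is constant, and this constant is its \emph{index}. Epochs depend only on the input. A released job $j$ is \emph{small} at time $t$ if $p_j\le P(t)/(mk(t))$, and \emph{large} otherwise. The analysis, but not the algorithm, also uses $K=\lceil\sqrt{n/m}\,\rceil$.

\begin{algorithm}[ht]
\caption{Epoch framework}\label{alg:epoch}
At the first instant of each epoch, kill all running jobs\;
Whenever a machine is idle and a small job is waiting, start the shortest waiting job\;
When no small job is waiting, start large jobs as specified in Section~\ref{sec:restart-multi} or~\ref{sec:restart-rand}\;
\end{algorithm}

\begin{lemma}[Epochs]\label{lem:epoch}
The framework has the following properties.
\begin{enumerate}
\item There are at most $K$ epochs and at most $mK$ kills, and $\int b(t)\,dt\le KP$.
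\item At any time $t$, fewer than $mk(t)$ jobs are large.
\item Fewer than $2mk$ jobs are released in an epoch of index $k$ after its first instant.
\item $\sum_j1/k(r_j)\le2mK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Indices increase and lie in $\{1,\dots,K\}$. Each epoch begins with at most $m$ kills, and each job is started at most once per epoch. This proves (1). Property (2) holds because the large jobs have total size at most $P(t)$. Property (3) holds because $m(k-1)^2<n(t)\le mk^2$ throughout the epoch. Finally, the $i$-th job to be released has $k(r_j)\ge\sqrt{i/m}$, and $\sum_{i\le n}\sqrt{m/i}\le2\sqrt{nm}\le2mK$.
\end{proof}

\begin{lemma}[Long Queues]\label{lem:long}
However the large jobs are started, every measurable set $T$ of times satisfies
\[
\int_Tq(t)\,dt\le4mK\,|T|+\OPT+KP .
\]
\end{lemma}

\begin{proof}
Put $\ell=mK$ and $\Delta=P/\ell$. Since $n\le mK^2$, we have $n\Delta\le KP$. By \eqref{eq:G}, it suffices to show that $q(t)\le4\ell+G_\Delta(t)$ for all $t$.

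Assume $q(t)\ge\ell$, and let $a$ be minimal such that $q\ge\ell$ throughout $[a,t]$. Then $q(a^-)<\ell$. By Lemma~\ref{lem:epoch}(2), a small job is waiting at every time in $[a,t]$. So all machines are busy throughout $[a,t]$, and every job started in this interval is a shortest waiting job. At least $\ell$ jobs remain waiting behind it, so its size is at most $\Delta$.

If no epoch begins in $[a,t]$, then there are no kills in this interval, and Lemma~\ref{lem:epoch}(3) gives $q(t)<3\ell$. Otherwise, let $e$ be the first time in $[a,t]$ at which an epoch begins. The same reasoning gives $q(e^-)<3\ell$. All runs are killed at $e$, so every run in progress during $[e,t]$ was started during $[e,t]$ and has size at most $\Delta$. Lemma~\ref{lem:backlog} applies to $[e,t]$ with $\kappa\le\ell$ and gives $q(t)\le4\ell+G_\Delta(t)$.
\end{proof}

Lemma~\ref{lem:long} pays for all times at which a constant fraction of the machines do useful work, since these times have total length $O(P/m)$. It remains to bound the waiting at other times.

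\subsection{Deterministic Algorithm for Multiple Machines}
\label{sec:restart-multi}

Let $m\ge2$. Following~\cite{GSYZ25}, we designate $\lfloor m/2\rfloor$ machines as \SmallOnly and the other $\lceil m/2\rceil$ as \Mixed.

\paragraph{Rule for large jobs.}
Whenever a \Mixed machine is idle and only large jobs are waiting, start the shortest of them on that machine. Large jobs are never started on \SmallOnly machines.

\medskip
Thus every start selects a shortest waiting job. All \Mixed machines are busy while any job waits, and all machines are busy while a small job waits. Call a time \emph{productive} if at least $m/6$ machines are in successful runs.

\begin{lemma}[Unproductive Waiting]\label{lem:unprod}
The total length of the unproductive times at which job $j$ waits is at most $4Kp_j+P/(mk(r_j))$.
\end{lemma}

\begin{proof}
Let $j$ wait at an unproductive time $t$ in an epoch of index $k$. More than $\lceil m/2\rceil-m/6\ge m/3$ of the \Mixed machines are in doomed runs. In particular the epoch ends at a finite time $e$. Every doomed run in progress at $t$ is killed at $e$, so its size exceeds $e-t$. We bound $e-t$ in three cases.

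\emph{Case 1: $j$ was released in an earlier epoch.} Kills occur only at the first instant of an epoch, so $j$ has been waiting since that instant. All runs in progress at $t$ were selected while $j$ was waiting, so they have size at most $p_j$. Hence $e-t<p_j$.

\emph{Case 2: $j$ was released in this epoch and is small at $t$.} All \SmallOnly machines are busy. There are $\lfloor m/2\rfloor\ge m/3$ of them, so one is in a doomed run. Its job was small when it was started, which happened in this epoch. Hence $e-t<P/(mk)=P/(mk(r_j))$.

\emph{Case 3: $j$ was released in this epoch and is large at $t$.} The doomed runs on the \Mixed machines belong to distinct jobs released by time $t$. Thus $(m/3)(e-t)<P(t)<mkp_j$, and $e-t<3Kp_j$.

So in its release epoch, $j$ waits at unproductive times only during the last $3Kp_j+P/(mk(r_j))$ time units. In each of the fewer than $K$ later epochs, it does so only during the last $p_j$ time units.
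\end{proof}

\begin{theorem}\label{thm:restart}
For $m\ge2$, Algorithm~\ref{alg:epoch} with the above rule is deterministic, does not use $n$, and satisfies
\[
\ALG\le\OPT+32\bigl\lceil\sqrt{n/m}\,\bigr\rceil P .
\]
In particular, it is $O(\sqrt{n/m})$-competitive.
\end{theorem}

\begin{proof}
Successful runs use $P$ machine time in total, so the productive times have length at most $6P/m$. By Lemma~\ref{lem:long}, the waiting at these times is at most $\OPT+25KP$. By Lemma~\ref{lem:unprod} and Lemma~\ref{lem:epoch}(4), the waiting at other times is at most $4KP+2KP$. The total running time is at most $KP$.
\end{proof}

\subsection{Randomized Algorithm for a Single Machine}
\label{sec:restart-rand}

Let $m=1$. No machine can be reserved for small jobs, so we instead make each large job unlikely to be running at any given time.

\paragraph{Rule for large jobs.}
Each released job $v$ has a Poisson clock whose rate at time $t$ is $1/(k(t)p_v)$. If it rings while $v$ is waiting and the machine is idle, start $v$.

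\medskip
The machine is idle only if no small job is waiting, so this rule is consistent with the framework.

\begin{lemma}[Idle Waiting]\label{lem:idle}
The expected time for which job $v$ waits while the machine is idle is at most $2Kp_v$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the intervals $[e-p_v,e)$ over all times $e$ at which an epoch begins. It depends only on the input and has length at most $Kp_v$. A run of $v$ started outside $Z$ is successful. So the clock of $v$ rings at most once in the set of times outside $Z$ at which $v$ waits and the machine is idle. Its rate is at least $1/(Kp_v)$, so this set has expected length at most $Kp_v$.
\end{proof}

\begin{lemma}[Doomed Runs]\label{lem:doomed}
In each epoch, the expected total waiting time during doomed runs is at most $6P$.
\end{lemma}

\begin{proof}
The last epoch has no doomed run. Consider another epoch, with index $k$ and end $e$. It has at most one doomed run, and fewer than $2k$ jobs are released while that run is in progress.

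Suppose the run is of a job that was small when started, of size $p\le P/k$. The jobs waiting at its start have size at least $p$, so together they wait at most $P$ during the run. The new arrivals wait at most $2kp\le2P$. The total is at most $3P$.

Suppose instead that the run was started by a clock. The jobs waiting at its start are all large, so there are fewer than $k$ of them, and $q<3k$ throughout the run. The run can belong to $v$ only if the clock of $v$ rings in this epoch during $[e-p_v,e)$. This has probability at most $1/k$. So runs of this kind contribute at most $3k\sum_vp_v/k=3P$ in expectation.
\end{proof}

\begin{theorem}\label{thm:restart-rand}
For $m=1$, Algorithm~\ref{alg:epoch} with the above rule does not use $n$ and satisfies
\[
\E[\ALG]\le\OPT+14\lceil\sqrt n\,\rceil P .
\]
In particular, it is $O(\sqrt n)$-competitive.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:long}, the waiting during successful runs is at most $\OPT+5KP$. Lemmas~\ref{lem:idle} and~\ref{lem:doomed} bound the remaining expected waiting by $2KP+6KP$. The total running time is at most $KP$.
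\end{proof}

\section{Deterministic Algorithm with Kill-and-Restart on a Single Machine}
\label{sec:single}

Let $m=1$ and $n\ge2$. For a run that starts at time $s$, let $h(t)$ be the number of jobs released during $(s,t]$, and let
\[
A(t)=\int_s^t\bigl(q(y)+1\bigr)\,dy
\]
be the cost incurred since the run began. Algorithm~\ref{alg:single} kills the run when there have been enough arrivals to pay for this cost. Whenever it performs the test, $n(t)\ge2$.

\begin{algorithm}[ht]
\caption{\NSJF with cost-based restarts}\label{alg:single}
At each release time $t$, if a job $v$ started before $t$ is still running, kill it if
\[
h(t)\ge\sqrt{n(t)}\qquad\text{and}\qquad A(t)\le\frac{4p_v\,h(t)}{\ln n(t)} .
\]
Whenever the machine is idle and a job is waiting, start the shortest waiting job\;
\end{algorithm}

\begin{lemma}[Kills]\label{lem:kills}
There are at most $2\sqrt n$ kills, and the total cost incurred during doomed runs is at most $4P\sum_{i=2}^n1/\ln i$.
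\end{lemma}

\begin{proof}
Number the jobs in order of release. To a run started at $s$ and killed at $t$, assign the set $H$ of the $h(t)$ jobs released during $(s,t]$. These sets are disjoint for different runs, and every $i\in H$ satisfies $2\le i\le n(t)$. The two conditions for a kill give
\[
1\le\sum_{i\in H}\frac1{\sqrt i}\qquad\text{and}\qquad A(t)\le4P\sum_{i\in H}\frac1{\ln i}.
\]
Sum both inequalities over the doomed runs, and use $\sum_{i\le n}i^{-1/2}\le2\sqrt n$.
\end{proof}

\begin{lemma}[Queue Growth]\label{lem:growth}
During any run of a job $v$ with $p_v>P/\sqrt n$, we have $q(t)<2n^{3/4}$.
\end{lemma}

\begin{proof}
Let the run occupy $[s,e)$ and put $\beta=(\ln n)/(4p_v)$. Job $v$ was the shortest of $q(s)+1$ jobs, so $q(s)+1<\sqrt n$.

We claim that $h(t)\le\sqrt n+\beta A(t)$ for all $t\in[s,e)$. This is clear if $h(t)=0$. Otherwise, let $t'$ be the last release time in $(s,t]$, so that $h(t)=h(t')$. The run survived the test at $t'$. Thus either $h(t')<\sqrt{n(t')}\le\sqrt n$, or
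\[
h(t')<\frac{A(t')\ln n(t')}{4p_v}\le\beta A(t).
\]
This proves the claim. Since $q(t)=q(s)+h(t)$, it follows that
\[
q(t)+1\le2\sqrt n+\beta\int_s^t\bigl(q(y)+1\bigr)\,dy .
\]
By Gr\"onwall's inequality and $t-s\le p_v$, we get $q(t)+1\le2\sqrt n\exp(\beta p_v)=2n^{3/4}$.
\end{proof}

\begin{theorem}\label{thm:single}
Algorithm~\ref{alg:single} is deterministic, does not use $n$, and satisfies
\[
\ALG\le\OPT+\Bigl(6n^{3/4}+4\sum_{i=2}^n\frac1{\ln i}\Bigr)P .
\]
In particular, it is $O(n/\log n)$-competitive.
\end{theorem}

\begin{proof}
Put $\ell=2n^{3/4}$ and $\Delta=P/\sqrt n$. We first show that at all times
\begin{equation}\label{eq:single}
q(t)\le\ell+2\sqrt n+G_\Delta(t).
\end{equation}
Assume $q(t)\ge\ell$, and let $a$ be minimal such that $q\ge\ell$ throughout $[a,t]$. The machine is busy throughout this interval. By Lemma~\ref{lem:growth}, every run in progress during it has size at most $\Delta$. Lemma~\ref{lem:backlog} applies with $q(a^-)<\ell$ and $\kappa\le2\sqrt n$, and gives \eqref{eq:single}.

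The successful runs have total length $P$. By \eqref{eq:single} and \eqref{eq:G}, the cost incurred during them is at most
\[
(1+\ell+2\sqrt n)P+\OPT+\sqrt n\,P\le\OPT+6n^{3/4}P .
\]
No cost is incurred while the machine is idle, and Lemma~\ref{lem:kills} bounds the cost during doomed runs. Finally, $\sum_{i=2}^n1/\ln i=O(n/\log n)$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

\subsection{Algorithms with the Knowledge of \texorpdfstring{$n$}{n}}

The following bounds are from earlier work. We use them only to conclude optimality.

\begin{theorem}[\cite{ES03,ES06,GSYZ25}]\label{thm:known}
For all $n\ge m$, the following hold even if $n$ is given in advance.
\begin{enumerate}
\item[(a)] Every deterministic non-preemptive algorithm has ratio $\Omega(n/m^2+\sqrt{n/m})$.
\item[(b)] Every randomized kill-and-restart algorithm has ratio $\Omega(\sqrt{n/m})$.
\item[(c)] For $m=1$, every deterministic kill-and-restart algorithm has ratio $\Omega(n/\log n)$.
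\end{enumerate}
\end{theorem}

The term $n/m^2$ in (a) is due to~\cite{ES06}, the case $m=1$ of (b) to~\cite{ES03}, and the rest to~\cite{GSYZ25}. Part (a) matches Theorem~\ref{thm:det}, part (b) matches Theorems~\ref{thm:restart} and~\ref{thm:restart-rand}, and part (c) matches Theorem~\ref{thm:single}.

\subsection{Algorithms without the Knowledge of \texorpdfstring{$n$}{n}}

The construction of~\cite{GSYZ25} for unknown $n$ releases one long job and then a stream of short jobs that needs every machine. We start with $m$ long jobs instead, and relate the number that run simultaneously to the ratio of the algorithm on short inputs.

\begin{theorem}\label{thm:lb}
Every randomized non-preemptive algorithm for $m$ machines that is not told $n$ satisfies
\[
\Gamma(m)\,\Gamma(n)\ge\frac{n}{300\,m}\qquad\text{for all } n\ge m .
\]
\end{theorem}

\begin{proof}
Ratios are at least $1$, so we may assume that $n\ge2m$ and that $\lambda=\Gamma(m)$ is finite.

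\paragraph{The short input.}
Release $m$ jobs of size $2$ at time $0$. The optimum is $2m$, so the expected cost of the algorithm is at most $2\lambda m$. Hence the expected number of jobs not started before time $4\lambda$ is at most $m/2$. The interval $[0,4\lambda)$ is covered by $\lceil4\lambda\rceil\le5\lambda$ unit intervals with integer endpoints. So there is an integer $z\ge1$ for which the number $B$ of jobs started during $[z-1,z)$ satisfies
\[
\E[B]\ge\frac{m}{10\lambda}.
\]
The choice of $z$ depends on the algorithm but not on its random bits.

\paragraph{The long input.}
Put $h=\lfloor n/m\rfloor-1$, so that $h\ge n/(3m)$. In addition to the jobs above, release $m$ jobs of size $1/h$ at each of the times $z+i/h$, for $i=0,\dots,h-1$. There are at most $n$ jobs in all. An offline schedule can start each short job at its release and run the long jobs in $[0,2)$ if $z\ge2$, or in $[2,4)$ if $z=1$. Thus $\OPT\le5m$.

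The two inputs agree before time $z$, so $B$ has the same distribution in both. These $B$ jobs occupy $B$ machines throughout $[z,z+1)$. For $0\le y<1$, at least $mhy$ short jobs have been released by time $z+y$, and at most $(m-B)hy$ of them have been completed. Therefore $\ALG\ge\int_0^1Bhy\,dy=Bh/2$, and
\[
\Gamma(n)\ge\frac{h\,\E[B]}{10m}\ge\frac{h}{100\lambda}\ge\frac{n}{300\,m\lambda}.\qedhere
\]
\end{proof}

It follows that, up to a constant factor, every non-preemptive algorithm is dominated by one of ours on all input lengths at once.

\begin{corollary}\label{cor:frontier}
Let $\Gamma$ be the ratio of any non-preemptive algorithm for $m$ machines that is not told $n$, and suppose that $\lambda=\Gamma(m)$ is finite. Then Algorithm~\ref{alg:rand} with parameter $\lambda$ has ratio $O(\Gamma(n))$ for every $n\ge m$. If the given algorithm is deterministic, the same holds for Algorithm~\ref{alg:det} with parameter $\lambda$.
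\end{corollary}

\begin{proof}
The function $\Gamma$ is non-decreasing, so Theorem~\ref{thm:lb} gives $\Gamma(n)=\Omega(\lambda+n/(m\lambda))$. For a deterministic algorithm, Theorem~\ref{thm:known}(a) also gives $\Gamma(n)=\Omega(n/m^2)$. These bounds match Theorems~\ref{thm:rand} and~\ref{thm:det}, respectively.
\end{proof}

\end{document}
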